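# Least-Regret Equilibria and a Structure Theorem for Extensive-Form Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Kohlberg–Mertens structure theorem for every finite game tree with perfect recall, without perturbing strategies. Call a sequential equilibrium *least-regret* if beliefs at each information set are concentrated on the histories whose mistakes cost least in total. The graph of these equilibria is homeomorphic to the space of terminal payoffs. A generic extensive-form game has a finite and odd number of them, counted as strategies and beliefs. Each has degree $\pm1$, and these signs add up to the index of every Nash component. We also identify the limits of agent logit equilibria, prove a purification theorem for game trees, and show that the graph of all sequential equilibria has the proper homotopy type of the payoff space.

## 1. Introduction

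Three classical theorems describe the equilibria of normal-form games. The equilibrium graph is homeomorphic to the payoff space (Kohlberg and Mertens, 1986). A generic game has an odd number of equilibria, each isolated and of index $\pm1$ (Wilson, 1971; Harsanyi, 1973b). These equilibria are exactly the limits of equilibria under small private payoff shocks (Harsanyi, 1973a).

This picture breaks down when a game tree is fixed and only its terminal payoffs vary. Behavior off the equilibrium path is indeterminate, so equilibria come in continua even for generic payoffs. Equilibrium outcomes are generically finite in number (Kreps and Wilson, 1982), but that number can be even on an open set of games. Govindan and Wilson (2002) show that the structure theorem fails for the outcome graph, and recover it by forcing every action to have positive probability. Pahl (2023) lets these perturbations vanish and obtains the index of a Nash component as a limit of degrees. For generic trees, Pahl and Pimienta (2025) and Govindan and Wilson (2025) factor the index into on-path and off-path terms, the latter being again indices of sets of fixed points. For trees with perfect information, Demichelis, Ritzberger and Swinkels (2004) prove an unperturbed structure theorem for subgame-perfect equilibria.

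We restore all three classical theorems for arbitrary trees with perfect recall. The *regret* of an action is the conditional payoff its owner loses by taking it. In a *least-regret equilibrium*, a surprised player believes only in those explanations of what happened whose total regret is smallest. Our main result is that the graph of these sequential equilibria is homeomorphic to the space of terminal payoffs, by a map properly homotopic to the projection. For simultaneous moves this graph is the Nash graph, and for perfect information it is the subgame-perfect graph. Both known unperturbed theorems are therefore special cases.

Generic oddness follows, now with strategies and beliefs locally unique at every information set. The index of a Nash component becomes a finite sum of signs of determinants, evaluated at equilibria of the unperturbed game. McKelvey and Palfrey (1998) showed that limits of agent logit equilibria are sequential. We show that generically they are exactly the least-regret equilibria, and we prove a purification theorem for a class of shocks that includes the normal distribution.

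The selection depends on the tree and on the scale used to compare different mistakes, so it is not an invariant refinement. We prove the structure theorem for all scales at once. The signed count in each Nash component is the same for all of them.

Several ingredients are borrowed. McLennan (1989a) showed that consistent conditional systems form a ball and used this to treat sequential equilibria as fixed points. We identify consistent assessments with a polytope through the classical mean-value, or moment, map (Barndorff-Nielsen, 1978; Fulton, 1993). Kreps and Wilson (1982) described consistent beliefs by additive labels on actions. The principle that costlier mistakes are less likely is due to Myerson (1978), and Milgrom and Mollner (2021) apply it across players. The new step is to take the labels to be the equilibrium's own regrets. This says exactly that the vector of conditional payoffs is normal to the polytope, and the nearest-point construction of Kohlberg and Mertens then applies.

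Section 2 fixes notation and recalls the index. Section 3 proves the structure theorem (Theorem 3.4) and relates its degree to the index (Theorem 3.7). Section 4 treats logit limits and purification and gives examples. The longer proofs are in the Appendix.

## 2. Game Trees and the Index: An Introduction

### 2.1. Preliminary Definitions

Fix a finite game tree with perfect recall, player set $\mathcal N$ and terminal nodes $Z$. The payoff space is $\mathcal G=\mathbb R^{\mathcal N\times Z}$. A property is *generic* if it holds outside a closed semi-algebraic subset of $\mathcal G$ of lower dimension.

Let $U_n$ be the collection of player $n$'s information sets, and let $U=\bigcup_nU_n$. The action sets $A(u)$, $u\in U$, are taken to be disjoint. Their union is $A$, and $A_n$ is the set of player $n$'s actions. We write $a\prec t$ if $a\in A$ is taken on the path to node $t$. Nature moves with fixed positive probabilities, whose product along the path to $t$ is $\pi(t)$.

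Let $B=\prod_u\Delta(A(u))\subset\mathbb R^A$ be the set of behavior profiles, and put
$$Y=\Big\{y\in\mathbb R^A:\sum_{a\in A(u)}y_a=0\text{ for all }u\in U\Big\}.$$
A bar denotes orthogonal projection onto $Y$.

An *assessment* $\alpha=(b,\mu)$ consists of $b\in B$ and a probability distribution $\mu$ on each information set. For $y\in Y$, let $b(y)$ choose each $a\in A(u)$ with probability proportional to $e^{y_a}$. This parametrizes the completely mixed profiles diffeomorphically. Let $\alpha(y)$ be $b(y)$ together with its Bayesian beliefs. The closure $\mathcal A$ of $\{\alpha(y):y\in Y\}$ is the set of *consistent* assessments. It is compact and semi-algebraic.

For $u\in U_n$ and $a\in A(u)$, let $v_a(G,\alpha)$ be $n$'s expected payoff when a node of $u$ is drawn from $\mu$, action $a$ is taken, and $b$ is followed afterwards. It is linear in $G$ and polynomial in $\alpha$. By the one-shot deviation principle (Hendon, Jacobsen and Sloth, 1996), $\alpha\in\mathcal A$ is a sequential equilibrium if and only if, at each $u$, the profile $b$ uses only actions that maximize $v_a(G,\alpha)$.

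In the play just described, let $\tau(\cdot\mid a)$ be the distribution of the first terminal node or information set of $n$ that is met after $a$. Then
$$v_a=\sum_{z\in Z}\tau(z\mid a)G_n(z)+\sum_{u'\in U_n}\tau(u'\mid a)\sum_{a'\in A(u')}b(a')v_{a'}.\tag{1}$$
For completely mixed $b$ this follows from Bayes' rule and perfect recall. It extends to $\mathcal A$ by continuity.

Define $v^*_a(G,\alpha)$ by the same recursion, with the inner sum replaced by $\max_{a'\in A(u')}v^*_{a'}$. This is continuous on $\mathcal A$. For completely mixed $b$, the numbers $v_a^*$, $a\in A_n$, are the optimal action values in player $n$'s decision problem against $b_{-n}$.

**Lemma 2.1.** *Let $\alpha\in\mathcal A$ and $\lambda\in[0,1]$. If at every information set $b$ uses only maximizers of $(1-\lambda)v+\lambda v^*$, then $v=v^*$ and $\alpha$ is a sequential equilibrium.*

*Proof.* We use backward induction on $U_n$. Suppose $v=v^*$ at all information sets of $n$ that follow $u$. At those sets $b$ uses only maximizers of $v$, so the inner sums in (1) are maxima. Hence $v=v^*$ at $u$. ∎

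We need coordinates on $\mathcal G$. For $g\in Y$, let $\Lambda g\in\mathcal G$ pay each player a bonus for each of his own actions:
$$(\Lambda g)_n(z)=\sum_{a\in A_n,\ a\prec z}g_a.$$
Let $\mathcal G_0=\{H\in\mathcal G:\bar v(H,\alpha(0))=0\}$.

**Lemma 2.2.** *Every $G\in\mathcal G$ is uniquely of the form $H+\Lambda g$ with $(H,g)\in\mathcal G_0\times Y$. Moreover,*
$$\bar v(G,\alpha)=\bar v(H,\alpha)+(I+R_\alpha)g,$$
*where $R_\alpha$ is a nilpotent operator on $Y$ that depends polynomially on $\alpha$.*

*Proof.* Let $u\in U_n$ and $a\in A(u)$. The value $v_a(\Lambda g,\alpha)$ is the sum of $n$'s earlier bonuses, the bonus $g_a$, and his expected later bonuses. By perfect recall the first term is constant on $A(u)$, so the projection removes it. The last term involves only information sets of $n$ that strictly follow $u$, so it defines a strictly block-triangular operator $R_\alpha$.

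At $\alpha(0)$ all actions are chosen uniformly and later bonuses have mean zero. Thus $\bar v(\Lambda g,\alpha(0))=g$, which gives the decomposition. ∎

From now on we identify $\mathcal G$ with $\mathcal G_0\times Y$. By nilpotency, $(I+\lambda R_\alpha)^{-1}$ exists and is continuous and bounded in $(\lambda,\alpha)\in[0,1]\times\mathcal A$.

### 2.2. Index and Degree

We use the local degree and the fixed-point index as in Dold (1972, Chapters IV and VII). Both are defined when the solution set is compact, and both are invariant under homotopies whose total solution set is compact. The index is commutative: the index of $\iota\circ\psi$ on an open set $W$ equals that of $\psi\circ\iota$ on $\iota^{-1}(W)$. A homotopy is *proper* if preimages of compact sets are compact. Equivalently, it extends to the one-point compactifications with infinity fixed.

Let $\Sigma$ be the set of mixed profiles of the normal form. Let $\sigma(b)\in\Sigma$ be the profile that draws actions independently according to $b$. Let $Q\subset\Sigma$ be a component of Nash equilibria of $G$. An *isolating neighborhood* of $Q$ is an open set $W\supset Q$ whose closure contains no other equilibrium.

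The *index* $\operatorname{ind}_G(Q)$ is the fixed-point index on $W$ of any continuous map $\Sigma\to\Sigma$ whose graph lies in a sufficiently small neighborhood of the best-reply graph (McLennan, 1989b). It equals the Kohlberg–Mertens degree of $Q$ (Demichelis and Germano, 2000; Govindan and Wilson, 2005).

## 3. Least-Regret Equilibria

### 3.1. Regrets and Scales

For $y\in Y$, define the *regret* of an action $a\in A(u)$ and the *cost* of a node $t$ by
$$r_a(y)=\max_{a'\in A(u)}y_{a'}-y_a,\qquad c_t(y)=\sum_{a\prec t}r_a(y).$$
For $\alpha=(b,\mu)\in\mathcal A$, let $C(\alpha)$ be the set of $y\in Y$ satisfying the following conditions.

- **(E1)** If $b(a)>0$, then $r_a(y)=0$.
- **(E2)** If $t\in u$ and $\mu(t)>0$, then $c_t(y)=\min_{t'\in u}c_{t'}(y)$.

A *scale* is a semi-algebraic homeomorphism $\kappa:Y\to Y$ such that $y$ and $\kappa(y)$ always have the same maximizers at every information set. Examples are the identity and the maps that multiply each regret $r_a$ by its own positive weight.

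**Definition 3.1.** A consistent assessment $\alpha$ is a *$\kappa$-equilibrium* of $G$ if $\kappa(\bar v(G,\alpha))\in C(\alpha)$. When $\kappa$ is the identity, it is a *least-regret equilibrium*. The graph of $\kappa$-equilibria is denoted $\mathcal E^\kappa\subset\mathcal G\times\mathcal A$, or $\mathcal E$ when $\kappa$ is the identity.

Condition (E1) says that $\alpha$ is a sequential equilibrium. Given (E1), condition (E2) holds automatically at singletons and at information sets reached with positive probability. This gives the two special cases mentioned in the Introduction.

The inverse of a scale is a scale. Since $y$ and $\kappa(y)$ have the same maximizers,
$$r_a\big((1-\lambda)y+\lambda\kappa(y)\big)=(1-\lambda)r_a(y)+\lambda r_a(\kappa(y)).\tag{2}$$
The sum $\sum_a r_a(y)$ is comparable to $\|y\|$ on $Y$. Hence the linear homotopy from the identity to a scale is proper. In particular, every scale has degree $+1$. Every scale also fixes $0$.

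### 3.2. The Assessment Polytope

Let $U^+$ be $U$ together with one extra set $o$, which consists of the root and carries belief $1$. Regard pure profiles $s$ as the vertices of $B$. For $j\in U^+$, put
$$\Omega_j=\{(t,s):t\in j,\ s_a=1\text{ for all }a\prec t\}.$$
Let $b[t]$ be the profile obtained from $b$ by playing each $a\prec t$ with probability one. Define the Minkowski sum $\Pi$ and the polynomial map $m$ by
$$\Pi=\sum_{j\in U^+}\operatorname{conv}\{\bar s:(t,s)\in\Omega_j\},\qquad m(b,\mu)=\sum_{j\in U^+}\sum_{t\in j}\mu(t)\,\overline{b[t]}.$$
The summand of $\Pi$ for $j=o$ is $\bar B$, so $\Pi$ has full dimension in $Y$.

**Proposition 3.2.** *The map $m$ is a homeomorphism from $\mathcal A$ onto $\Pi$. It carries the completely mixed assessments onto the interior of $\Pi$. The set $C(\alpha)$ is the normal cone of $\Pi$ at $m(\alpha)$.*

The proof, in Subsection 5.1, views the conditional distributions of pure profiles at the information sets as exponential families with the common parameter $y$. The map $m$ is the sum of their means.

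Let $p(x)$ be the point of $\Pi$ nearest to $x\in Y$, and put $\alpha_x=m^{-1}(p(x))$. The variational characterization of nearest points gives the following.

**Corollary 3.3.** *The map $(\alpha,y)\mapsto m(\alpha)+y$ is a homeomorphism from $\{(\alpha,y):\alpha\in\mathcal A,\ y\in C(\alpha)\}$ onto $Y$. Its inverse is $x\mapsto(\alpha_x,x-p(x))$.*

### 3.3. The Structure Theorem

For $G=(H,g)$, define
$$\theta(G,\alpha)=\big(H,\ m(\alpha)+\kappa(\bar v(G,\alpha))\big),\qquad\operatorname{proj}(G,\alpha)=G.\tag{3}$$

**Theorem 3.4.** *For every finite game tree with perfect recall and every scale $\kappa$, the map $\theta:\mathcal E^\kappa\to\mathcal G$ is a semi-algebraic homeomorphism. The map $f=\operatorname{proj}\circ\,\theta^{-1}$ is properly homotopic to the identity of $\mathcal G$.*

*Proof.* By Corollary 3.3, a pair $((H,g),\alpha)$ lies in $\mathcal E^\kappa$ and is mapped to $(H,x)$ if and only if $\alpha=\alpha_x$ and $\kappa(\bar v(G,\alpha))=x-p(x)$. By Lemma 2.2, the last equation has the unique solution
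$$g=(I+R_{\alpha_x})^{-1}\big[\kappa^{-1}(x-p(x))-\bar v(H,\alpha_x)\big].\tag{4}$$
So $\theta$ is a bijection with a continuous inverse. All the maps involved are semi-algebraic.

Let $\kappa_\lambda=(1-\lambda)\operatorname{id}+\lambda\kappa^{-1}$, and set
$$f_\lambda(H,x)=\Big(H,\ (I+\lambda R_{\alpha_x})^{-1}\big[\kappa_\lambda(x-\lambda p(x))-\lambda\bar v(H,\alpha_x)\big]\Big).$$
Then $f_0$ is the identity and $f_1=f$. Suppose $f_\lambda(H,x)$ stays in a bounded set. Since $\mathcal A$ is compact, both $H$ and $\kappa_\lambda(x-\lambda p(x))$ are bounded. The homotopy $\kappa_\lambda$ is proper and $p$ is bounded, so $x$ is bounded. Hence the homotopy $f_\lambda$ is proper. ∎

**Corollary 3.5.** *Every game has a $\kappa$-equilibrium. A generic game has a finite and odd number of them. Each is locally a continuous function of the payoffs, and $f$ has local degree $\pm1$ at each.*

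*Proof.* The proper map $f$ has degree $+1$, so it is onto. Being semi-algebraic, it is $C^1$ outside a closed semi-algebraic set of lower dimension. The image of that set and the set of critical values both have lower dimension (Bochnak, Coste and Roy, 1998). Over the complement of their closures, $f$ is a proper local diffeomorphism. Each fiber there is finite, and its signs add up to $1$. ∎

The graph $\mathcal S\subset\mathcal G\times\mathcal A$ of *all* sequential equilibria can have larger dimension than $\mathcal G$ (Example 4.3), so it need not be homeomorphic to $\mathcal G$. It does satisfy the structure theorem up to homotopy.

**Theorem 3.6.** *For every finite game tree with perfect recall, $\operatorname{proj}:\mathcal S\to\mathcal G$ is a proper homotopy equivalence. So is each inclusion $\mathcal E^\kappa\subset\mathcal S$.*

The reason is that the beliefs consistent with a given profile form a contractible set. The proof is in Subsection 5.2.

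### 3.4. Equivalence of Index and Degree

Let $O$ be open in $\mathcal A$, with no $\kappa$-equilibrium of $G$ on its boundary $\partial O$ relative to $\mathcal A$. Define $\deg^\kappa_G(O)$ as the local degree over $G$ of the restriction of $f$ to $\mathcal G_0\times\{x:\alpha_x\in O\}$. For an isolated $\kappa$-equilibrium $\alpha$, we write $\deg^\kappa_G(\alpha)$ for the degree of a small neighborhood of $\alpha$.

**Theorem 3.7.** *Let $G\in\mathcal G$ be arbitrary.*

1. *If $\partial O$ contains no sequential equilibrium of $G$, then $\deg_G^\kappa(O)$ does not depend on $\kappa$.*
2. *If $W$ is an isolating neighborhood of a Nash component $Q$ and $O=\{(b,\mu)\in\mathcal A:\sigma(b)\in W\}$, then $\deg^\kappa_G(O)=\operatorname{ind}_G(Q)$.*

The proof, in Subsection 5.4, replaces the nearest-point map by a smooth approximation. This turns the degree into the fixed-point index of a logit response, which is an approximate best reply. We record some consequences.

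- **(P1) Robustness.** Every component of sequential equilibria has a degree that is independent of the scale, and these degrees sum to $+1$. If the degree is nonzero, all nearby games have $\kappa$-equilibria whose strategies and beliefs are near the component.
- **(P2) Exclusion.** A Nash component that contains no $\kappa$-equilibrium, for some scale $\kappa$, has index zero.
- **(P3) Finite formula.** For generic $G$,
$$\operatorname{ind}_G(Q)=\sum_{\alpha}\deg_G^\kappa(\alpha),$$
where $\alpha=(b,\mu)$ runs over the $\kappa$-equilibria with $\sigma(b)\in Q$, and each term is $\pm1$. For arbitrary $G$, the same holds with the sum taken over the $\kappa$-equilibria in $O$ of any sufficiently close generic game on the same tree.

### 3.5. A Formula for the Degree

In this subsection $\kappa$ is the identity. For $\alpha=(b,\mu)\in\mathcal A$, let $X\subset Y$ be spanned by two families of vectors:

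- the differences $e_a-e_{a'}$ of unit vectors, for actions used at the same information set;
- the differences $b[t]-b[t']$, for nodes with positive belief in the same information set.

For $\xi\in X$ and $a\in A(u)$, put $\ell_a=e^{\xi_a}/\sum_{a'\in A(u)}b(a')e^{\xi_{a'}}$. Let $\alpha^\xi$ be the assessment with action probabilities $b(a)\ell_a$ and beliefs proportional to $\mu(t)\prod_{a\prec t}\ell_a$. Let $J_\alpha:X\to X$ be the derivative at $\xi=0$ of the orthogonal projection of $\bar v(G,\alpha^\xi)$ onto $X$.

**Definition 3.8.** A least-regret equilibrium $\alpha$ is *regular* if:

- **(R1)** every unused action has positive regret, and no node with zero belief has minimal cost in its information set;
- **(R2)** $J_\alpha$ is invertible.

**Proposition 3.9.** *A regular least-regret equilibrium is isolated and has degree $\operatorname{sign}\det(-J_\alpha)$, which is $+1$ when $X=\{0\}$. For generic $G$, all least-regret equilibria are regular.*

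The proof is in Subsection 5.5. The matrix $J_\alpha$ is read directly from the tree, and its order is at most $\dim Y\le|Z|-1$.

## 4. Purification in Extensive-Form Games

### 4.1. Logit Equilibria

An *agent logit equilibrium* of $G$ with precision $k>0$ is an assessment $\alpha(y)$ such that $y=k\bar v(G,\alpha(y))$ (McKelvey and Palfrey, 1998). Let $\mathcal L_k\subset\mathcal G\times\mathcal A$ be their graph. Part 1 below extends to game trees the normal-form approximation theorem of Solan and Solan (2019), with locally uniform convergence.

**Theorem 4.1.** *Let $\kappa$ be the identity.*

1. *Formula (3) defines a homeomorphism $\mathcal L_k\to\mathcal G$, whose inverse converges locally uniformly to $\theta^{-1}$ as $k\to\infty$. Hence $\mathcal E$ is exactly the set of limits of points of $\mathcal L_k$.*
2. *Every regular least-regret equilibrium of $G$ has a neighborhood that contains exactly one logit equilibrium of $G$ for all large $k$.*

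*Thus, for generic $G$ and large $k$, the logit equilibria are in bijection with the least-regret equilibria and converge to them.*

### 4.2. Private Payoff Shocks

Let $(\eta_a)_{a\in A}$ be independent, identically distributed, atomless random variables. Assume that, for some $\beta>0$ and some rational $\gamma\ge1$,
$$\log\Pr(\eta_a>t)\sim-\beta t^\gamma\quad\text{and}\quad\log\Pr(\eta_a<-t)\sim-\beta t^\gamma\qquad(t\to\infty).$$
Logistic and Laplace shocks have $\gamma=1$, and normal shocks have $\gamma=2$.

In the game $G^\varepsilon$, the player moving at $u$ privately observes $(\eta_a)_{a\in A(u)}$ when $u$ is reached. At terminal node $z$, player $n$ receives
$$G_n(z)+\varepsilon\sum_{a\in A_n,\ a\prec z}\eta_a.$$
Sufficiently favorable shocks make any action strictly optimal. So every Nash equilibrium of $G^\varepsilon$, averaged over the shocks, induces a completely mixed assessment. Let $E^\varepsilon(G)\subset\mathcal A$ be the set of these assessments.

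**Theorem 4.2.** *There is a scale $\kappa_\gamma$, depending only on $\gamma$ and equal to the identity when $\gamma=1$, with the following properties.*

1. *Every limit point of $E^\varepsilon(G)$ as $\varepsilon\to0$ is a $\kappa_\gamma$-equilibrium of $G$.*
2. *If $\deg_G^{\kappa_\gamma}(O)\ne0$, then $E^\varepsilon(G)$ meets $O$ for all small $\varepsilon$.*

*Thus, for generic $G$, the set $E^\varepsilon(G)$ converges in Hausdorff distance to the finite set of $\kappa_\gamma$-equilibria, whose cardinality is odd.*

Unlike in the normal form, the limit is described in terms of the tails of the shocks. The scale $\kappa_\gamma$ converts regrets into the exponential rates at which mistakes occur. As in Govindan, Reny and Robson (2003), approachability comes from a nonzero degree. Both theorems are proved in Subsection 5.6.

**Example 4.3.** Player 1 either takes an outside option worth $2$ to him or chooses a row of the game below. In the second case, player 2 chooses a column without seeing the row.

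| | $L$ | $R$ |
|---|---|---|
| $T$ | $3,1$ | $0,0$ |
| $D$ | $0,0$ | $1,3$ |

The outside option is supported by a continuum of sequential equilibria, here and in all nearby games. By (E2), the belief $\mu$ of player 2 must be concentrated on the rows that are best against $b_2$. So $(\mu,b_2)$ must be a Nash equilibrium of the matrix game.

There are therefore three least-regret equilibria. In the first, $(T,L)$ is played. In the second, player 1 stays out and $(\mu,b_2)=(D,R)$. Both have $X=\{0\}$ and degree $+1$. In the third, player 1 stays out, $\mu(T)=3/4$ and $b_2(L)=1/4$. There $J_\alpha$ is a $2\times2$ matrix with zero diagonal and positive off-diagonal entries, so the degree is $-1$. The outside-option component has index $1-1=0$.

**Example 4.4.** In the Beer–Quiche game of Cho and Kreps (1987), the sender is strong with probability $0.9$. He gains $1$ from his preferred breakfast, which is beer if he is strong and quiche if he is weak. He gains $2$ if he is not fought. The receiver wants to fight only the weak type.

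In the component where both types have quiche, beer is fought with some probability $q\ge1/2$. The regret of beer is $2q-1$ for the strong type and $2q+1$ for the weak type. By (E2), beer is attributed to the strong type, which forces $q=0$. So this component contains no least-regret equilibrium, and its index is $0$ by (P2). In the component where both types have beer, the same comparison attributes quiche to the weak type. This leaves one least-regret equilibrium, in which quiche is always fought. Its degree is $+1$.

## 5. Appendix

### 5.1. Proof of Proposition 3.2

Let $\mathcal P=\prod_{j\in U^+}\Delta(\Omega_j)$. For $P\in\mathcal P$, define
$$M(P)=\sum_j\sum_{(t,s)\in\Omega_j}P_j(t,s)\,\bar s,\qquad D(P)=\sum_j\sum_{(t,s)\in\Omega_j}P_j(t,s)\log\frac{P_j(t,s)}{\pi(t)}.$$
The map $M$ is linear and $M(\mathcal P)=\Pi$. The function $D$ is continuous and strictly convex.

An assessment determines a point $P(\alpha)\in\mathcal P$ by
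$$P_j(\alpha)(t,s)=\mu(t)\prod_{a:\,s_a=1}b[t](a).$$
This map is continuous. It is injective because $b$ and $\mu$ are marginals of $P(\alpha)$. Also $M(P(\alpha))=m(\alpha)$. By Bayes' rule, $P^y:=P(\alpha(y))$ satisfies
$$P_j^y(t,s)\propto\pi(t)e^{y\cdot s}.\tag{5}$$
By Gibbs' inequality, $P^y$ maximizes $y\cdot M(P)-D(P)$ over $\mathcal P$. The maximal value is
$$\varphi(y)=\sum_j\log\sum_{(t,s)\in\Omega_j}\pi(t)e^{y\cdot s}.$$
This is a smooth convex function on $Y$ with $\nabla\varphi(y)=m(\alpha(y))$.

*The homeomorphism.* For $q\in\Pi$, let $P^*(q)$ be the unique minimizer of $D$ on the fiber $\{P\in\mathcal P:M(P)=q\}$. The nonempty solution sets of a linear system vary continuously, in Hausdorff distance, with its right-hand side (Hoffman, 1952). So $P^*$ is continuous by the maximum theorem. The maximizing property of $P^y$ gives $P^y=P^*(M(P^y))$.

If $q$ is interior to $\Pi$, then $\varphi(y)-q\cdot y\to\infty$ as $\|y\|\to\infty$, because $\varphi$ differs from the support function of $\Pi$ by a bounded amount. At a minimizer $y$ we have $q=\nabla\varphi(y)$. Thus
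$$P^*(\operatorname{int}\Pi)\subset\{P^y:y\in Y\}\subset P^*(\Pi).$$
Taking closures gives $P(\mathcal A)=P^*(\Pi)$. Since $M\circ P^*$ is the identity, $m:\mathcal A\to\Pi$ is a continuous bijection between compact sets, and hence a homeomorphism.

*The normal cone.* A vector $y$ is normal to $\Pi$ at $m(\alpha)$ if and only if $P(\alpha)$ maximizes $y\cdot M$ on $\mathcal P$. This holds if and only if each $P_j(\alpha)$ is supported on the maximizers of $y\cdot s$ in $\Omega_j$. Now
$$y\cdot s=\sum_u\max_{a\in A(u)}y_a-\sum_{a:\,s_a=1}r_a(y).$$
For $j=o$, the condition is therefore (E1). Given (E1), each $(t,s)$ in the support of $P_u(\alpha)$ has total regret $c_t(y)$. The least total regret in $\Omega_u$ is $\min_{t'\in u}c_{t'}(y)$. So for $j=u$ the condition is (E2).

Finally, if $b$ is completely mixed, (E1) forces $C(\alpha)=\{0\}$, so $m(\alpha)$ is interior. We saw above that every interior point arises in this way. ∎

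### 5.2. Proof of Theorem 3.6

We first show that the nonempty compact set $\mathcal A_b$ of consistent assessments with profile $b$ is contractible. Let $N$ be an open ball around $b$ in $B$, and let $\mathcal A_N$ be the set of consistent assessments with profile in $N$.

By Proposition 3.2, $\mathcal A_N$ is a manifold with boundary. Its interior is homeomorphic to the convex set of completely mixed profiles in $N$. A manifold with boundary is homotopy equivalent to its interior, so $\mathcal A_N$ is contractible. The compact semi-algebraic set $\mathcal A_b$ is a neighborhood retract, and hence a retract of $\mathcal A_N$ for small $N$. So $\mathcal A_b$ is contractible.

Define $\theta'_\lambda:\mathcal S\to\mathcal G$ by
$$\theta'_\lambda((H,g),\alpha)=\big(H,\ \lambda\bar b+\lambda\bar v(H,\alpha)+(I+\lambda R_\alpha)g\big).$$
This homotopy is proper, because $\mathcal S$ is closed and $(I+\lambda R_\alpha)^{-1}$ is bounded. It joins $\operatorname{proj}$ to the map $\theta_1'(G,\alpha)=(H,\bar b+\bar v(G,\alpha))$.

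Sequential rationality says that $\bar v(G,\alpha)$ is normal to $\bar B$ at $\bar b$. So on the fiber of $\theta_1'$ over $(H,x)$, the point $\bar b$ is the point of $\bar B$ nearest to $x$. Each $\alpha\in\mathcal A_b$ then determines $g$ uniquely and continuously, by Lemma 2.2. The fiber is therefore homeomorphic to $\mathcal A_b$.

A proper surjection between Euclidean neighborhood retracts whose fibers are contractible polyhedra is a proper homotopy equivalence (Lacher, 1969). Closed semi-algebraic sets are such retracts, and compact ones are polyhedra. This proves the first assertion. The second follows from the first and Theorem 3.4. ∎

### 5.3. Degree Theory: Auxiliary Results

Let $w:\mathcal A\to Y$ be continuous. Call $\alpha$ a *solution* for $w$ if $w(\alpha)\in C(\alpha)$. By Corollary 3.3, solutions correspond to the zeros of
$$\Psi_w(x)=x-p(x)-w(\alpha_x).$$
If $\partial O$ contains no solution, let $i(w,O)$ be the degree over $0$ of $\Psi_w$ on $\{x:\alpha_x\in O\}$. The zeros are bounded, so $i(w,O)$ is invariant under homotopies of $w$ that have no solutions on $\partial O$. In what follows $G=(H,g)$ is fixed, and we omit it from $\bar v$ and $\bar v^*$.

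**Lemma 5.1.** *The maps $\kappa\circ\bar v$ and $\kappa\circ\bar v^*$ have the same solutions, and*
$$\deg_G^\kappa(O)=i(\kappa\circ\bar v,O)=i(\kappa\circ\bar v^*,O).$$

*Proof.* Write $f(H',x)=(H',f_{H'}(x))$. Replacing $f_{H'}$ by $f_{H+\lambda(H'-H)}$ does not change the preimage of $G$. So $\deg_G^\kappa(O)$ is the degree of $f_H-g$ over $0$. By (4),
$$f_H(x)-g=(I+R_{\alpha_x})^{-1}d(x),\qquad d(x)=\kappa^{-1}(x-p(x))-\bar v(\alpha_x).$$
The homotopy $(I+\lambda R_{\alpha_x})^{-1}d(x)$ has a constant zero set, so we may replace $f_H-g$ by $d$. We may then replace $d$ by $\kappa\circ d$, since $\kappa$ is a homeomorphism of degree $+1$ that fixes $0$. The homotopy
$$\kappa\big(d(x)+\lambda\bar v(\alpha_x)\big)-\kappa\big(\lambda\bar v(\alpha_x)\big)$$
also has a constant zero set, and it joins $\kappa\circ d$ to $\Psi_{\kappa\circ\bar v}$. This proves the first equality.

By Lemma 2.1, the solutions for $\kappa((1-\lambda)\bar v+\lambda\bar v^*)$ do not depend on $\lambda$. This proves the rest. ∎

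For $k>0$, let $h_k(y)=m(\alpha(y))+y/k$. This is the gradient of the smooth, strongly convex function $\varphi(y)+\|y\|^2/(2k)$. It is therefore an orientation-preserving diffeomorphism of $Y$. Put $p_k(x)=m(\alpha(h_k^{-1}(x)))$.

**Lemma 5.2.** *As $k\to\infty$, $p_k\to p$ uniformly on $Y$. Moreover, let $w_k:\mathcal A\to Y$ be continuous maps converging uniformly to $w$, and let $\Phi_k(y)=kw_k(\alpha(y))$.*

1. *If $y_k=\Phi_k(y_k)$, every limit point of $\alpha(y_k)$ is a solution for $w$.*
2. *If $\partial O$ contains no solution for $w$, then for large $k$ the fixed-point index of $\Phi_k$ on $\{y:\alpha(y)\in O\}$ equals $i(w,O)$.*

*Proof.* Let $x=h_k(y)$, so that $x-p_k(x)=y/k$. Let $\delta=\max D-\min D$. The maximizing property of $P^y$ gives $y\cdot(q-p_k(x))\le\delta$ for all $q\in\Pi$. Taking $q=p(x)$, and recalling that $p(x)$ is the nearest point, we get
$$(x-p_k(x))\cdot(p(x)-p_k(x))\le\delta/k,\qquad(x-p(x))\cdot(p_k(x)-p(x))\le0.$$
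Adding these inequalities gives $\|p_k(x)-p(x)\|^2\le\delta/k$.

Put $q=(1-\lambda)p(x)+\lambda p_k(x)\in\Pi$, and consider the map
$$(x,\lambda)\longmapsto x-q-\big((1-\lambda)w+\lambda w_k\big)(m^{-1}(q)).$$
At $\lambda=0$ it is $\Psi_w$. At $\lambda=1$, in the coordinate $y=h_k^{-1}(x)$, it is $(y-\Phi_k(y))/k$. For large $k$ its zeros are uniformly bounded, and it converges uniformly to $\Psi_w$. So along any sequence of zeros with $k\to\infty$, the limit points of $m^{-1}(q)$ are solutions for $w$. This proves part 1.

It also shows that, for large $k$, no zero has $m^{-1}(q)\in\partial O$. The zeros in the open set $\{(x,\lambda):m^{-1}(q)\in O\}$ therefore form a compact set. Homotopy invariance gives part 2. ∎

### 5.4. Proof of Theorem 3.7

By (2), the vector $(1-\lambda)\bar v+\lambda\kappa(\bar v)$ has the same maximizers as $\bar v$. So all solutions along this homotopy are sequential equilibria, and part 1 follows from Lemma 5.1.

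In part 2, an assessment in $\partial O$ has $\sigma(b)\in\partial W$, so it is not a sequential equilibrium. By part 1 and Lemmas 5.1 and 5.2, for large $k$ the number $\deg^\kappa_G(O)$ is the fixed-point index of
$$\Phi_k(y)=k\bar v^*(\alpha(y))$$
on $\iota^{-1}(W)$, where $\iota(y)=\sigma(b(y))$.

Let $Y_k$ be a closed ball in $Y$ that contains $k\bar v^*(\mathcal A)$ in its interior. Choose $0<\delta_k\le1/k$ so small that $\iota(Y_k)$ lies in the set $\Sigma_k$ of profiles giving every pure strategy probability at least $\delta_k$. For $\sigma\in\Sigma$, let $\hat\alpha_k(\sigma)$ be the completely mixed assessment induced by the point of $\Sigma_k$ nearest to $\sigma$. Put $\psi_k(\sigma)=k\bar v^*(\hat\alpha_k(\sigma))$.

The maps $\psi_k\circ\iota$ and $\Phi_k$ agree on $Y_k$, and all their fixed points lie in its interior. By commutativity, $\deg_G^\kappa(O)$ is the index on $W$ of $F_k=\iota\circ\psi_k:\Sigma\to\Sigma$.

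Under $F_k(\sigma)$, an action whose regret with respect to $v^*(\hat\alpha_k(\sigma))$ is $r$ has conditional probability at most $e^{-kr}$. Since $re^{-kr}\le1/k$, a player's expected total regret is at most $|A|/k$. By the recursion for $v^*$, this total is his loss relative to a best reply against the opponents' strategies in $\hat\alpha_k(\sigma)$.

As $\delta_k\to0$, it follows that $F_k(\sigma)$ is an $o(1)$-best reply to $\sigma$, uniformly in $\sigma$. By compactness, the graph of $F_k$ eventually lies in any given neighborhood of the best-reply graph. Its index on $W$ is then $\operatorname{ind}_G(Q)$. ∎

### 5.5. Proof of Proposition 3.9

Fix $\alpha\in\mathcal A$. Let $F$ be the face of $\Pi$ that has $m(\alpha)$ in its relative interior, and let $\Omega'_j$ be the support of $P_j(\alpha)$.

**Claim 5.3.** *A vector $y$ lies in the relative interior of $C(\alpha)$ if and only if, for each $j$, the set of maximizers of $y\cdot s$ in $\Omega_j$ is $\Omega_j'$. The space $X$ is the direction space of $F$. It is spanned by the differences $s-s'$ taken within the sets $\Omega'_j$.*

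*Proof.* A vector lies in the relative interior of the normal cone if and only if its set of maximizers on $\Pi$ is $F$. Take such a vector $y$, and let $\Omega_j''$ be its set of maximizers in $\Omega_j$. Then $M^{-1}(F)=\prod_j\Delta(\Omega_j'')$, and the relative interior of this product is mapped onto that of $F$. So the fiber over $m(\alpha)$ contains a point with supports $\Omega_j''$.

The minimizer $P(\alpha)$ of $D$ on that fiber has maximal support, because $x\log x$ has slope $-\infty$ at $0$. Hence $\Omega_j'=\Omega_j''$ and $F=M(\prod_j\Delta(\Omega_j'))$. This proves the equivalence, and shows that the differences span the direction space of $F$.

The differences within $\Omega_o'$ span the same space as the vectors $e_a-e_{a'}$ in the definition of $X$. Modulo that space, each $(t,s)\in\Omega_u'$ satisfies $s=b[t]$. So the differences span $X$. ∎

In particular, $C(\alpha)$ spans $X^\perp$, the orthogonal complement of $X$ in $Y$. Condition (R1) says that $\bar v(\alpha)$ lies in the relative interior of $C(\alpha)$.

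The definition of $\alpha^\xi$ gives
$$P_j(\alpha^\xi)(t,s)\propto P_j(\alpha)(t,s)\,e^{\xi\cdot s}.$$
By (5), if $\alpha(y_i)\to\alpha$, then $\alpha(y_i+\xi)\to\alpha^\xi$. So $\alpha^\xi$ is consistent, and $m(\alpha^\xi)\in F$. The derivative of $\xi\mapsto m(\alpha^\xi)$ at $0$ is the sum over $j$ of the covariance matrices of $s$ under $P_j(\alpha)$. By Claim 5.3, it is positive definite on $X$.

Now let $\alpha$ be a least-regret equilibrium satisfying (R1). The formula $x=m(\alpha^\xi)+\nu$, with $(\xi,\nu)\in X\times X^\perp$ near $(0,\bar v(\alpha))$, defines orientation-preserving smooth coordinates on an open subset of $Y$. In these coordinates $\alpha_x=\alpha^\xi$ and
$$\Psi_{\bar v}=\nu-\bar v(\alpha^\xi).\tag{6}$$
At $(0,\bar v(\alpha))$, the derivative of (6) is block-triangular with diagonal blocks $-J_\alpha$ and $I$. Together with Lemma 5.1, this proves the first assertion.

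For the second, let $Y'$ be the union, over the faces of $\Pi$, of the sum of the relative interior of the face and the relative interior of its normal cone. The set $Y'$ is open, and its complement lies in finitely many hyperplanes. The coordinates above show that $x\mapsto\alpha_x$ is smooth on $Y'$, so $f$ is smooth on $\mathcal G_0\times Y'$.

A generic $G$ has all its preimages in this set and is a regular value of $f$. The first fact gives (R1). At a preimage of $G$ we have $Df_H=(I+R_\alpha)^{-1}D\Psi_{\bar v}$, so the second gives (R2). ∎

### 5.6. Proofs of Theorems 4.1 and 4.2

*Proof of Theorem 4.1.* A pair $(G,\alpha(y))$ lies in $\mathcal L_k$ if and only if $\bar v(G,\alpha(y))=y/k$. Formula (3) then maps it to $(H,h_k(y))$. By Lemma 2.2, (3) is a bijection $\mathcal L_k\to\mathcal G$. Its inverse is obtained from $\theta^{-1}$ by replacing $p$ with $p_k$, both in $\alpha_x$ and in (4). Lemma 5.2 now gives part 1.

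Let $\alpha$ be a regular least-regret equilibrium of $G$, and put $\nu^*=\bar v(\alpha)$. Suppose $\alpha(y_i)\to\alpha$. By (5), for any two points of the same set $\Omega_j'$, the numbers $y_i\cdot(s-s')$ converge to a limit determined by $\alpha$. By Claim 5.3, the $X$-components of $y_i$ converge to a vector $\xi^*$ that depends only on $\alpha$. Moreover, $P_j(\alpha)\propto\pi(t)e^{\xi^*\cdot s}$ on $\Omega_j'$.

Write $y=\xi+k\nu$ with $\xi\in X$ and $\nu\in X^\perp$. The logit equation becomes
$$\xi/k+\nu-\bar v(\alpha(\xi+k\nu))=0.\tag{7}$$
For $\nu$ near $\nu^*$, the product $\nu\cdot s$ is constant on $\Omega_j'$ and is smaller by at least a fixed $\delta>0$ on the rest of $\Omega_j$. So, near $(\xi^*,\nu^*)$, the probabilities (5) outside $\Omega_j'$ and their first derivatives in $(\xi,\nu)$ are $O(ke^{-\delta k})$.

The left side of (7) therefore converges in $C^1$ to $\nu-\bar v(\alpha^{\xi-\xi^*})$. By (6), this limit has a nondegenerate zero at $(\xi^*,\nu^*)$. For large $k$, equation (7) thus has exactly one solution in a fixed small neighborhood of that point, and the corresponding assessment converges to $\alpha$.

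Choose a closed neighborhood of $\alpha$ that contains no other least-regret equilibrium. By part 1, any logit equilibria $\alpha(y_k)$ in it converge to $\alpha$. Then $y_k/k\to\nu^*$, and the $X$-components of $y_k$ tend to $\xi^*$. So for large $k$ they coincide with the solution just found. This proves part 2. The last statement follows from Proposition 3.9 and compactness. ∎

*Proof of Theorem 4.2.* We first construct the scale. For a vector $y=(y_i)_{i\in A(u)}$ and $t\in\mathbb R$, put
$$K_y(t)=\min_{\ell\ge t}\Big[(\ell-t)^\gamma+\sum_i(y_i-\ell)_+^\gamma\Big].$$
This function is continuous and semi-algebraic in $(y,t)$. It depends only on $t$ and the coordinates $y_i>t$. It vanishes exactly when $t\ge\max y$, and it tends to infinity as $t\to-\infty$. It is strictly decreasing for $t\le\max y$: if $t<t'\le\max y$ and $\ell$ is optimal for $t$, then $\max(\ell,t')$ gives a strictly smaller value for $t'$.

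Define $\kappa_\gamma$ at each information set by
$$r_a(\kappa_\gamma(y))=K_y(y_a).$$
This map is continuous and semi-algebraic, and it preserves maximizers. To see that it is bijective, order the prescribed regrets as $0=d_1\le d_2\le\cdots$. A preimage must satisfy $y_1\ge y_2\ge\cdots$. Once $y_1$ is normalized, each $y_j$ is the unique solution $t\le y_{j-1}$ of $K_{(y_1,\dots,y_{j-1})}(t)=d_j$. By invariance of domain, $\kappa_\gamma$ is a homeomorphism, and hence a scale. For $\gamma=1$ we have $K_y(y_a)=\max y-y_a$, so $\kappa_1$ is the identity.

Let $q_a^\varepsilon(y)$ be the probability that $a$ maximizes $y_i+\varepsilon\eta_i$ over $A(u)$. It is positive and continuous in $y$. Put $k=\beta\varepsilon^{-\gamma}$. We claim that, uniformly for bounded $y$,
$$k^{-1}\log q_a^\varepsilon(y)\longrightarrow-K_y(y_a).\tag{8}$$
By the tail assumption, $\Pr(\varepsilon\eta_i>t)$ and $\Pr(\varepsilon\eta_i<-t)$ both have the form $\exp(-k(t_+^\gamma+o(1)))$, uniformly for bounded $t$.

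For the lower bound in (8), take an optimal $\ell$. Action $a$ is chosen whenever $y_a+\varepsilon\eta_a>\ell$ and all other perturbed values are below $\ell$. By independence, this event has probability $\exp(-k(K_y(y_a)+o(1)))$.

For the upper bound, divide $[y_a,\max y]$ into $L$ equal intervals, with endpoints $\ell_0\le\dots\le\ell_L$. If $a$ is chosen, one of the following holds:

- its perturbed value is at least $\ell_L$;
- all other perturbed values are at most $\ell_0$;
- for some $j$, its perturbed value is at least $\ell_j$ and all others are at most $\ell_{j+1}$.

Each of these $L+2$ events has probability at most $\exp(-k(K_y(y_a)-O(1/L)-o(1)))$. Letting first $k$ and then $L$ tend to infinity proves (8).

Against completely mixed opponents, a player in $G^\varepsilon$ faces a finite dynamic program in which past shocks are sunk and future shocks are independent of the past. Its action values $v^\varepsilon$ satisfy (1) with the inner sum replaced by $\mathbb E\max_{a'}(v^\varepsilon_{a'}+\varepsilon\eta_{a'})$. This recursion defines $v^\varepsilon$ continuously on all of $\mathcal A$. Since the shocks are integrable, $v^\varepsilon\to v^*$ uniformly.

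The almost surely unique best reply chooses the maximizer of $v_a^\varepsilon+\varepsilon\eta_a$. So $\alpha(y)\in E^\varepsilon(G)$ if and only if $b(y)=q^\varepsilon(v^\varepsilon(\alpha(y)))$. Equivalently,
$$y=kw_k(\alpha(y)),\qquad w_k(\alpha)=k^{-1}\,\overline{\log q^\varepsilon(v^\varepsilon(\alpha))}.$$
By (8), $w_k\to\kappa_\gamma\circ\bar v^*$ uniformly on $\mathcal A$. Lemmas 5.1 and 5.2 give parts 1 and 2, and Corollary 3.5 gives the last statement. ∎

## References

Barndorff-Nielsen, O. (1978). *Information and Exponential Families in Statistical Theory*. Wiley.

Bochnak, J., M. Coste and M.-F. Roy (1998). *Real Algebraic Geometry*. Springer.

Cho, I.-K. and D. Kreps (1987). Signaling games and stable equilibria. *Quarterly Journal of Economics* 102.

Demichelis, S. and F. Germano (2000). On the indices of zeros of Nash fields. *Journal of Economic Theory* 94.

Demichelis, S., K. Ritzberger and J. Swinkels (2004). The simple geometry of perfect information games. *International Journal of Game Theory* 32.

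Dold, A. (1972). *Lectures on Algebraic Topology*. Springer.

Fulton, W. (1993). *Introduction to Toric Varieties*. Princeton University Press.

Govindan, S., P. Reny and A. Robson (2003). A short proof of Harsanyi's purification theorem. *Games and Economic Behavior* 45.

Govindan, S. and R. Wilson (2002). Structure theorems for game trees. *Proceedings of the National Academy of Sciences* 99.

Govindan, S. and R. Wilson (2005). Essential equilibria. *Proceedings of the National Academy of Sciences* 102.

Govindan, S. and R. Wilson (2025). Axiomatic equilibrium selection in generic extensive-form games. arXiv:2504.16908.

Harsanyi, J. (1973a). Games with randomly disturbed payoffs. *International Journal of Game Theory* 2.

Harsanyi, J. (1973b). Oddness of the number of equilibrium points: a new proof. *International Journal of Game Theory* 2.

Hendon, E., H. J. Jacobsen and B. Sloth (1996). The one-shot-deviation principle for sequential rationality. *Games and Economic Behavior* 12.

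Hoffman, A. (1952). On approximate solutions of systems of linear inequalities. *Journal of Research of the National Bureau of Standards* 49.

Kohlberg, E. and J.-F. Mertens (1986). On the strategic stability of equilibria. *Econometrica* 54.

Kreps, D. and R. Wilson (1982). Sequential equilibria. *Econometrica* 50.

Lacher, R. C. (1969). Cell-like mappings, I. *Pacific Journal of Mathematics* 30.

McKelvey, R. and T. Palfrey (1998). Quantal response equilibria for extensive form games. *Experimental Economics* 1.

McLennan, A. (1989a). Consistent conditional systems in noncooperative game theory. *International Journal of Game Theory* 18.

McLennan, A. (1989b). Fixed points of contractible valued correspondences. *International Journal of Game Theory* 18.

Milgrom, P. and J. Mollner (2021). Extended proper equilibrium. *Journal of Economic Theory* 194.

Myerson, R. (1978). Refinements of the Nash equilibrium concept. *International Journal of Game Theory* 7.

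Pahl, L. (2023). Polytope-form games and index/degree theories for extensive-form games. *Games and Economic Behavior* 141. arXiv:2201.02098.

Pahl, L. and C. Pimienta (2025). Robust equilibria in generic extensive-form games. arXiv:2412.18449.

Solan, E. and O. N. Solan (2019). Logit equilibrium as an approximation of Nash equilibrium. arXiv:1912.07540.

Wilson, R. (1971). Computing equilibria of N-person games. *SIAM Journal on Applied Mathematics* 21.
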